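# A short construction of the join and slices of strict ∞-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara and Maltsiniotis proved that the join of strong Steiner complexes extends uniquely to a monoidal structure on strict ∞-categories preserving connected colimits in each variable, and that this structure is locally biclosed. We give a short proof of this theorem. We isolate a class of squares of complexes, defined by a condition on bases. Strict ∞-categories are the presheaves that turn these squares into pullbacks, and the join of complexes preserves them. The slices follow at once, and then the monoidal structure.

## Introduction

The join $A\star B$ of two categories is obtained from their disjoint union by adding one arrow from each object of $A$ to each object of $B$. It is a monoidal product whose unit is the empty category. It is *locally biclosed*, which means that the functors
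$$B\mapsto (A\to A\star B)\qquad\text{and}\qquad A\mapsto (B\to A\star B),$$
with values in categories under $A$ and under $B$ respectively, have right adjoints. These adjoints are the slices under and over a diagram.

The main theorem of Ara and Maltsiniotis [AM, Théorème 6.29] extends this picture to strict ∞-categories. Steiner's functor $\nu$ identifies certain based chain complexes, the strong Steiner complexes, with certain free ∞-categories. The join of complexes is a shifted tensor product. The theorem says that this join extends, uniquely and compatibly with connected colimits, to a locally biclosed monoidal structure on all ∞-categories. Our purpose is to give a simpler proof of the full statement (Theorem 5.4).

The difficulty lies in the slices. In [AM], they are first defined on Joyal's category $\Theta$, by means of a theory of colimits of Steiner complexes. Their universal property is then checked by building two inverse bijections cell by cell, using formulas that express the boundary of a generator of a join as a composite. A generalization of Day's extension theorem and the density of $\Theta$ complete the argument.

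We use a single notion instead. A *gluing square* is a morphism of pairs of finite complexes that matches the atoms outside one subcomplex with the atoms outside the other. We prove three facts.

1. The functor $\nu$ sends gluing squares to pushouts.
2. The ∞-categories are exactly the presheaves on finite strong Steiner complexes that send $0$ to a point and gluing squares to pullbacks.
3. Joining with a fixed complex sends gluing squares to gluing squares.

By (1) and (3), the presheaf that a slice ought to represent satisfies the criterion in (2). The slice therefore exists, together with its universal property, for an arbitrary diagram. We never decompose a cell of a join, and the only computation is the short one in Lemma 4.2. Apart from elementary category theory, we use only Steiner's Theorem 1.5, on which [AM] also rests. In particular, we use no result of [AM], no density theorem and no Gray tensor product of ∞-categories.

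Several ideas come from earlier work. The closest is Campion's construction of the Gray product of weak $(\infty,n)$-categories [Ca]. He presents them as presheaves satisfying cell attachment conditions and shows that the product respects these conditions. We follow that plan, and (2) is a set-valued counterpart of his Theorem B. However, he obtains the compatibility from the already constructed strict Gray product, through [AL], so that step cannot serve to construct a strict product. Here it is read off from the bases. Gepner and Heine [GH] obtain the join, both weak and strict, by descending a convolution product from presheaves on orientals. That route passes through the density of the orientals, a substantial theorem in itself. Chanavat [Ch] constructs a Gray product on a different category, that of stricter ω-categories, from regular directed complexes.

Preservation of atoms is the rigidity condition of [AM, Chapitre 3], which we impose only outside a subcomplex. Statements close to (1) appear there and in Loubaton's work [Lo]. Building an ∞-category from a presheaf on globular sums is standard; see [Be] and [AM, Chapitre 4]. The join of complexes is that of [AM], after Street [Str]. The atom formula and the order used in Section 4 are Steiner's for the tensor product [St, Example 3.10], adapted to the join in [AM]; we reprove them. Extending a product by colimits is Day's method [Da], and we prove the little of it that we need.

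**Organization of the paper.** Section 1 recalls Steiner's theory. Sections 2, 3 and 4 prove (1), (2) and (3) respectively. Section 5 constructs the join and the slices and proves the theorem.

**Notation and terminology.** All ∞-categories are small and strict, and all ∞-functors are strict. They form a cocomplete category $\infty\text{-Cat}$, with initial object $\varnothing$. We write $s,t$ for source and target, $s_j,t_j$ for their iterates in dimension $j$, and $x*_jy$ for the composite defined when $s_jx=t_jy$. We write $C_{\le n}$ for the sub-∞-category of $C$ formed by the cells of dimension at most $n$ and their iterated identities, with $C_{\le-1}=\varnothing$. Connected categories are nonempty, and monoidal functors are strong. The letters $\alpha,\beta$ denote signs.

## 1. Reminders on Steiner's theory

This section fixes notation and states the results we take from [St].

**1.1.** An *augmented directed complex*, or simply a *complex*, is a chain complex of abelian groups $(K_n)_{n\ge0}$ with an augmentation $e\colon K_0\to\mathbb Z$ and a submonoid of *positive* elements in each $K_n$. Morphisms preserve the differential, the augmentation and positivity. We treat $e$ as part of the differential: we set $K_{-1}=\mathbb Zo$, with positive part $\mathbb No$, and we put $dx=e(x)o$ for $x\in K_0$ and $do=0$. Morphisms fix $o$.

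A *basis* of $K$ consists of a basis of each group $K_n$, $n\ge0$, that generates the positive submonoid. It is unique if it exists. Adjoining $o$ gives the *extended basis*. In a complex with a basis, each homogeneous element is uniquely of the form $x=x_+-x_-$, with $x_+$ and $x_-$ positive and of disjoint supports. We write $|x|$ for the degree of $x$.

**1.2.** Let $K$ be a complex. The $n$-cells of the ∞-category $\nu K$ are the tables $(x_k^-,x_k^+)_{0\le k\le n}$ of positive elements $x_k^\alpha\in K_k$ such that
$$x_n^-=x_n^+,\qquad dx_k^\alpha=x_{k-1}^+-x_{k-1}^-\quad(0<k\le n),\qquad e(x_0^\alpha)=1 .$$
The source (resp. target) is obtained by deleting column $n$ and putting $x_{n-1}^-$ (resp. $x_{n-1}^+$) in both places of column $n-1$. The identity is obtained by adding a zero column. The composite $x*_jy$ is $x+y-z$, where $z$ is $s_jx=t_jy$ padded with zeros. Morphisms act entrywise, which makes $\nu$ a functor. We have $\nu0=\varnothing$.

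**1.3.** Let $b$ belong to the extended basis of a complex $K$. For $k\ge-1$, define by descending induction
$$\langle b\rangle_k^\alpha=0\quad(k>|b|),\qquad \langle b\rangle^\alpha_{|b|}=b,\qquad \langle b\rangle_k^\alpha=(d\langle b\rangle_{k+1}^\alpha)_\alpha\quad(k<|b|).$$
Since $dd=0$, descending induction gives
$$d\langle b\rangle_{k+1}^\alpha=\langle b\rangle_k^+-\langle b\rangle_k^-\qquad(k\ge-1).\tag{1}$$
For $k<|b|$, the two terms on the right have disjoint supports.

The basis is *unital* if $e\langle b\rangle_0^\alpha=1$ for all $b\ne o$ and both signs. Equivalently,
$$\langle b\rangle_{-1}^-=0\quad\text{and}\quad\langle b\rangle_{-1}^+=o\qquad(b\neq o).\tag{2}$$
In that case the columns $0,\dots,|b|$ form a $|b|$-cell $\langle b\rangle$ of $\nu K$, the *atom* of $b$.

**1.4.** Call a partial order on the basis *admissible* if, for every basis element $b$ of positive degree, the elements of the support of $(db)_-$ are less than $b$ and those of the support of $(db)_+$ are greater than $b$. A *strong Steiner complex* is a complex with a unital basis that has an admissible order.

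Let $\mathrm{St}_f$ be the category of strong Steiner complexes, and let $\mathcal S$ be the full subcategory of *finite* ones, that is, those with a finite basis. The category $\mathcal S$ is essentially small, and we treat it as small when forming colimits.

**Theorem 1.5** (Steiner).

(a) *The functor $\nu\colon \mathrm{St}_f\to\infty\text{-Cat}$ is fully faithful.*

(b) *For $K$ in $\mathrm{St}_f$, the ∞-category $\nu K$ is freely generated by its atoms, in the following sense. Let $n\ge0$ and let $w\colon(\nu K)_{\le n-1}\to C$ be an ∞-functor. For each basis element $b$ of degree $n$, let $c_b$ be an $n$-cell of $C$, with $sc_b=w(s\langle b\rangle)$ and $tc_b=w(t\langle b\rangle)$ if $n>0$. Then $w$ has a unique extension to $(\nu K)_{\le n}$ sending each $\langle b\rangle$ to $c_b$.*

*Proof.* See [St, Theorems 2.11, 5.6 and 6.1], which apply by [St, Proposition 3.7]. ∎

**1.6.** The *globe* $D_n$ is the complex with basis $g_k^-,g_k^+$ in each degree $k<n$ and a single element $g_n=g_n^-=g_n^+$ in degree $n$, where $dg_k^\alpha=g_{k-1}^+-g_{k-1}^-$ for $k>0$ and $e(g_0^\alpha)=1$. It belongs to $\mathcal S$, with admissible order
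$$g_0^-<\dots<g_{n-1}^-<g_n<g_{n-1}^+<\dots<g_0^+ .$$
By the definition of $\nu$, a morphism $D_n\to K$ is the same thing as an $n$-cell of $\nu K$, and we identify the two. The identity of $D_n$ corresponds to $\gamma_n=\langle g_n\rangle$.

The other atoms of $D_n$ are the iterated sources and targets of $\gamma_n$. So, by Theorem 1.5(b), evaluation at $\gamma_n$ identifies ∞-functors $\nu D_n\to C$ with $n$-cells of $C$.

## 2. Gluing squares

In this section we define gluing squares, show that $\nu$ sends them to pushouts, and give the two examples needed later.

**2.1.** A *subcomplex* of a strong Steiner complex is a chain subcomplex spanned by part of the basis. It is again a strong Steiner complex, and its atoms are the same whether computed in it or in the ambient complex.

A *gluing square* is a commutative square in $\mathcal S$
$$\begin{array}{ccc}K'&\longrightarrow&L'\\ \downarrow&&\downarrow\\ K&\xrightarrow{\ f\ }&L\end{array}$$
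whose vertical arrows are inclusions of subcomplexes and which satisfies the two conditions below. Call a basis element of $K$ (resp. $L$) *new* if it is not in $K'$ (resp. $L'$).

(a) The map $f$ restricts to a bijection from the new elements of $K$ to the new elements of $L$.

(b) We have $f\langle b\rangle=\langle fb\rangle$ for every new element $b$ of $K$.

Nothing is required of the morphism $K'\to L'$.

**Proposition 2.2.** *The functor $\nu$ sends gluing squares to pushouts.*

*Proof.* Let $v\colon\nu K\to C$ and $v'\colon\nu L'\to C$ be ∞-functors that agree on $\nu K'$. We show by induction on $n\ge-1$ that there is a unique $w_n\colon(\nu L)_{\le n}\to C$ such that
$$w_n=v'\ \text{ on }(\nu L')_{\le n},\qquad w_nf=v\ \text{ on }(\nu K)_{\le n}.$$
The $w_n$ then assemble into the required unique ∞-functor $\nu L\to C$. The case $n=-1$ is trivial.

Suppose $w_{n-1}$ is constructed; any solution $w_n$ must extend it. An atom of $L$ of degree $n$ is either an atom $\langle a\rangle$ of $L'$ or equal to $f\langle b\rangle$ for a unique new $b$. It must be sent to $v'\langle a\rangle$ in the first case and to $v\langle b\rangle$ in the second. These values have the right sources and targets, by the two equations for $w_{n-1}$. Theorem 1.5(b) therefore gives a unique extension $w_n$ with these values.

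By the uniqueness in Theorem 1.5(b), applied to $L'$ and to $K$, it suffices to check the two equations for $w_n$ on atoms of degree $n$. The first holds by construction, and so does the second on atoms of new elements. If $\langle a\rangle$ is an atom of $K'$ of degree $n$, then $f\langle a\rangle$ is an $n$-cell of $\nu L'$. The first equation then gives $w_nf\langle a\rangle=v'f\langle a\rangle=v\langle a\rangle$. ∎

**2.3.** *Attaching a cell.* Let $L\ne0$ be in $\mathcal S$, and let $b$ be a basis element of maximal degree $n$. The other basis elements span a subcomplex $L'$. Let $\partial D_n$ be the subcomplex of $D_n$ obtained by omitting $g_n$. The morphism $\langle b\rangle\colon D_n\to L$ sends $\partial D_n$ into $L'$, sends $g_n$ to $b$, and sends $\gamma_n$ to $\langle b\rangle$. It therefore defines a gluing square from the pair $\partial D_n\subset D_n$ to the pair $L'\subset L$.

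**2.4.** *Globular sums.* Fix $n\ge0$ and a possibly empty sequence $J=(j_1,\dots,j_{l-1})$ of integers with $0\le j_k<n$. A *chain of type $J$* is a sequence of $n$-cells $(x_1,\dots,x_l)$ such that $s_{j_k}x_k=t_{j_k}x_{k+1}$ for all $k<l$. Let
$$T_J=D_n\amalg_{D_{j_1}}\cdots\amalg_{D_{j_{l-1}}}D_n$$
be the complex obtained from $l$ copies of $D_n$ by identifying the $j_k$-source of the $k$-th copy with the $j_k$-target of the next. The top atoms of the copies form a chain $(\gamma^1,\dots,\gamma^l)$ of type $J$ in $\nu T_J$. Morphisms $T_J\to L$ correspond to chains of type $J$ in $\nu L$.

The complex $T_J$ belongs to $\mathcal S$. Its basis is the union of the bases of the copies, so it is unital. We construct an admissible total order by induction on $l$. Write $J=(J',j)$. In the last copy, $g_j^+$ is identified with a basis element $c$ of $T_{J'}$, and the elements not in $T_{J'}$ are
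$$g_j^-,\ \dots,\ g_{n-1}^-,\ g_n,\ g_{n-1}^+,\ \dots,\ g_{j+1}^+ .$$
Insert them, in this order, immediately before $c$. The resulting order is admissible, because $dg_j^-=dc$ and the differentials of the other inserted elements involve only $c$ and inserted elements.

Finally, the inclusion of the last copy defines a gluing square from the pair $D_j\subset D_n$ to the pair $T_{J'}\subset T_J$, since inclusions of subcomplexes preserve atoms.

## 3. ∞-categories as presheaves on complexes

The goal of this section is to recognize the presheaves on $\mathcal S$ that come from ∞-categories.

**3.1.** The *nerve* of an ∞-category $A$ is the presheaf $NA=\mathrm{Hom}(\nu(-),A)$ on $\mathcal S$. Call a presheaf of sets $F$ on $\mathcal S$ a *model* if $F(0)$ is a point and $F$ sends gluing squares to pullbacks. By Proposition 2.2, every nerve is a model.

**Theorem 3.2.** *The nerve is an equivalence from $\infty\text{-Cat}$ to the full subcategory of presheaves formed by the models.*

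*Proof.* Let $F$ be a model and set $X_n=F(D_n)$. For $L$ in $\mathcal S$, an element $\xi\in F(L)$ defines maps
$$\hat\xi\colon(\nu L)_n\to X_n,\qquad \hat\xi(y)=F(y)(\xi),$$
where the cell $y$ is regarded as a morphism $D_n\to L$. For $x\in X_n$ and $h\colon L'\to L$, we have
$$\hat x(\gamma_n)=x,\qquad \widehat{F(h)\xi}=\hat\xi\circ\nu h.\tag{3}$$
We first make $X$ into an ∞-category in such a way that every $\hat\xi$ is an ∞-functor.

*Sources, targets and identities.* For $x\in X_n$, put $1_x=\hat x(1_{\gamma_n})$ and, if $n>0$, put $sx=\hat x(s\gamma_n)$ and $tx=\hat x(t\gamma_n)$. Every $\hat\xi$ preserves these operations. For instance, if $x=\hat\xi(y)$, then $\hat x=\hat\xi\circ\nu y$ by (3), so that $sx=\hat\xi(sy)$.

*Compositions.* Apply $F$ to the gluing squares of 2.4. By induction on $l$, the map
$$\xi\mapsto(\hat\xi(\gamma^1),\dots,\hat\xi(\gamma^l))$$
is a bijection from $F(T_J)$ to the set of chains of type $J$ in $X$. Given a chain $(x_1,x_2)$ of type $(j)$, let $\zeta\in F(T_{(j)})$ correspond to it, and put
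$$x_1*_jx_2=\hat\zeta(\gamma^1*_j\gamma^2).$$
Every $\hat\xi$ preserves compositions. Indeed, a composable pair $(y_1,y_2)$ in $\nu L$ is given by a morphism $h\colon T_{(j)}\to L$. By (3), the element $F(h)\xi$ corresponds to $(\hat\xi y_1,\hat\xi y_2)$, and so $\hat\xi y_1*_j\hat\xi y_2=\hat\xi(y_1*_jy_2)$.

*Axioms.* Each axiom of ∞-categories is an identity between expressions in the cells of a chain. The axioms for sources, targets and identities involve one cell or a chain of type $(j)$. Once these are known, associativity concerns chains of type $(j,j)$, and the exchange law concerns chains of type $(j,i,j)$ with $i<j$. Every chain in $X$ is the image of $(\gamma^1,\dots,\gamma^l)$ under some $\hat\xi\colon\nu T_J\to X$. The axioms hold in $\nu T_J$, and $\hat\xi$ preserves all the operations, so they hold in $X$.

*Comparison of $F$ with $NX$.* By (3), the assignment $\xi\mapsto\hat\xi$ is a morphism of models $F\to NX$. It is bijective at $0$, and it is bijective at each $D_n$ by 1.6. We show that it is bijective at every $L\neq0$, by induction on the maximal degree $n$ of a basis element and, for fixed $n$, on the number of basis elements of degree $n$. In the gluing square of 2.3, it is bijective at $D_n$ and, by induction, at $\partial D_n$ and $L'$. Both presheaves send this square to a pullback, so it is bijective at $L$.

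*Conclusion.* A morphism of models $\varphi$ satisfies $\widehat{\varphi\xi}=\varphi\circ\hat\xi$, so it preserves the operations just defined. Thus $X$ is functorial in $F$, and $F\simeq NX$ naturally. If $F=NA$, then 1.6 identifies the cells of $X$ with those of $A$, and $\hat\xi$ with $\xi$. The operations therefore agree, and $X\simeq A$ naturally. ∎

**3.3.** For an ∞-category $A$, let $\mathcal S/A$ be the category of pairs $(K,\nu K\to A)$ with $K$ in $\mathcal S$. A cocone from the diagram $K\mapsto\nu K$ on $\mathcal S/A$ to an ∞-category $C$ is the same as a morphism $NA\to NC$. Since $N$ is fully faithful, we obtain
$$A\simeq\varinjlim_{\mathcal S/A}\nu K.\tag{4}$$
This colimit is connected, because $\mathcal S/A$ has the initial object $(0,\varnothing\to A)$.

## 4. The join of complexes

Here we recall the join of complexes and check that it preserves strong Steiner complexes and gluing squares.

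**4.1.** The *join* of two complexes $K$ and $L$ is given, for $n\ge-1$, by
$$(K\star L)_n=\bigoplus_{\substack{p+1+q=n\\ p,q\ge-1}}K_p\otimes L_q,\qquad d(x\star y)=dx\star y+(-1)^{|x|+1}x\star dy .$$
Here $x\star y$ stands for $x\otimes y$, and $o\star o$ is identified with $o$. The positive elements are the sums of elements $x\star y$ with $x$ and $y$ positive.

After raising all degrees by one, this is the usual tensor product of chain complexes. Hence $\star$ is a monoidal product on complexes, with unit $0$ and with constraints
$$(x\star y)\star z\mapsto x\star(y\star z),\qquad o\star x\mapsto x,\qquad x\star o\mapsto x .$$
If $K$ and $L$ have bases, then so does $K\star L$. Its extended basis consists of the $a\star b$ with $a$ and $b$ in the extended bases of $K$ and $L$.

**Lemma 4.2.** *For such $a$ and $b$, and for $n\ge-1$, we have*
$$\langle a\star b\rangle_n^\alpha=\sum_{p+1+q=n}\langle a\rangle_p^\alpha\star\langle b\rangle_q^{\beta},\qquad\text{where }\beta=(-1)^{p+1}\alpha .$$

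*Proof.* Write $a_p^\alpha$ and $b_q^\beta$ for $\langle a\rangle_p^\alpha$ and $\langle b\rangle_q^\beta$, and let $z_n^\alpha$ be the right-hand side. It is positive. It vanishes for $n>|a\star b|$ and equals $a\star b$ for $n=|a\star b|$. By (1), with all sums taken over $p+1+q=n$,
$$\begin{aligned}dz_{n+1}^\alpha&=\sum\Big(da_{p+1}^\alpha\star b_q^{-\beta}+(-1)^{p+1}a_p^\alpha\star db_{q+1}^\beta\Big)\\&=\alpha\sum\Big((a_p^\alpha-a_p^{-\alpha})\star b_q^{-\beta}+a_p^\alpha\star(b_q^\beta-b_q^{-\beta})\Big)\\&=\alpha\,(z_n^\alpha-z_n^{-\alpha})\;=\;z_n^+-z_n^- .\end{aligned}$$
If $n<|a\star b|$, then in each bidegree $(p,q)$ we have $p<|a|$ or $q<|b|$. So $a_p^\alpha\star b_q^\beta$ and $a_p^{-\alpha}\star b_q^{-\beta}$ have disjoint supports, and hence so do $z_n^+$ and $z_n^-$. Thus $z_n^\alpha=(dz_{n+1}^\alpha)_\alpha$, which is the recursion defining $\langle a\star b\rangle$. ∎

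**Proposition 4.3.** *The categories $\mathrm{St}_f$ and $\mathcal S$ are closed under the join.*

*Proof.* Let $K$ and $L$ be strong Steiner complexes. For $n=-1$, the lemma reads $\langle a\star b\rangle_{-1}^\alpha=\langle a\rangle_{-1}^\alpha\star\langle b\rangle_{-1}^\alpha$. By (2), this is $o$ if $\alpha=+$, and it is $0$ if $\alpha=-$ and $a\star b\ne o$. So the basis of $K\star L$ is unital.

Choose admissible orders for $K$ and $L$, and extend them by making $o$ the greatest element. The condition of 1.4 then holds in degree $0$ as well, since $db=o$ there. Order the elements $a\star b$ lexicographically: compare the first factors, and if these both equal $a$, compare the second factors, using the order of $L$ when $|a|$ is odd and the opposite order when $|a|$ is even. The formula for $d(a\star b)$ shows that its negative terms are less than $a\star b$ and its positive terms are greater. So this order is admissible.

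Finally, the join of two finite complexes is finite. ∎

**Proposition 4.4.** *For $M$ in $\mathcal S$, the functors $M\star-$ and $-\star M$ preserve gluing squares.*

*Proof.* Take a gluing square as in 2.1. Then $M\star K'\subset M\star K$ and $M\star L'\subset M\star L$ are subcomplexes. The new elements are the $m\star b$, with $m$ in the extended basis of $M$ and $b$ new. The morphism $M\star f$ sends $m\star b$ to $m\star fb$, which gives condition (a).

For $b$ new, we have $f\langle b\rangle_q^\beta=\langle fb\rangle_q^\beta$. This holds for $q\ge0$ by hypothesis and for $q=-1$ by (2). Lemma 4.2 then gives $(M\star f)\langle m\star b\rangle=\langle m\star fb\rangle$, which is condition (b). The same argument applies to $-\star M$. ∎

The next lemma serves only for uniqueness.

**Lemma 4.5.** *The only natural automorphism of the functor $\star\colon\mathcal S\times\mathcal S\to\mathcal S$ is the identity.*

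*Proof.* Put $D_{-1}=0$ and $g_{-1}=o$. For $i,j\ge-1$, the element $g_i\star g_j$ is the only element of its degree in the extended basis of $D_i\star D_j$, so every automorphism fixes it. Every basis element $a\star b$ of a join $K\star L$ is the image of such an element under a join of morphisms $D_{|a|}\to K$ and $D_{|b|}\to L$. By naturality, it is fixed too. ∎

## 5. Join and slices of ∞-categories

We now extend the join to all ∞-categories and prove the main theorem.

**5.1.** For ∞-categories $A$ and $B$, define, functorially in both,
$$A\star B=\varinjlim_{(K,L)\in\mathcal S/A\times\mathcal S/B}\nu(K\star L).$$
For $L$ in $\mathcal S$, the category $\mathcal S/\nu L$ has a terminal object, by Theorem 1.5(a). We therefore have natural isomorphisms
$$A\star\nu L\simeq\varinjlim_{K\in\mathcal S/A}\nu(K\star L),\qquad A\star B\simeq\varinjlim_{L\in\mathcal S/B}A\star\nu L,\tag{5}$$
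and their mirror images. In particular, for $K$ and $L$ in $\mathcal S$ there is a natural isomorphism
$$\mu_{K,L}\colon\nu K\star\nu L\xrightarrow{\ \sim\ }\nu(K\star L).$$
Taking $L=0$ in (5) and using (4) gives $A\star\varnothing\simeq A$. Likewise $\varnothing\star B\simeq B$. These isomorphisms will be the unit constraints. Together with $\varnothing\to B$ and $\varnothing\to A$, they define ∞-functors
$$A\xrightarrow{\ \iota_1\ }A\star B\xleftarrow{\ \iota_2\ }B .$$

**Proposition 5.2.** *For all ∞-categories $A$ and $B$, the functors*
$$\begin{aligned}\infty\text{-Cat}&\to A\backslash\infty\text{-Cat},&\qquad Y&\mapsto(A\star Y,\iota_1),\\ \infty\text{-Cat}&\to B\backslash\infty\text{-Cat},& Y&\mapsto(Y\star B,\iota_2)\end{aligned}$$
*have right adjoints. In particular, the join preserves connected colimits in each variable.*

*Proof.* We treat the first functor; the second is handled in the same way. Write $\mathrm{Hom}_A$ for morphisms under $A$. Recall that the forgetful functor $A\backslash\infty\text{-Cat}\to\infty\text{-Cat}$ creates connected colimits.

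Fix $u\colon A\to C$, and consider the presheaf on $\mathcal S$
$$F(L)=\mathrm{Hom}_A(A\star\nu L,\,C).$$
The set $F(0)$ is a point. For each $K$ in $\mathcal S$, the functor $L\mapsto\nu(K\star L)$ sends gluing squares to pushouts, by Propositions 4.4 and 2.2. Since colimits commute with pushouts, (5) shows that $L\mapsto A\star\nu L$ does so too. Thus $F$ is a model.

By Theorem 3.2, $F$ is the nerve of an ∞-category $u\backslash C$, the *slice* of $C$ under $u$. Using (4), then (5) and the connectedness of $\mathcal S/Y$, we obtain bijections
$$\mathrm{Hom}(Y,u\backslash C)\simeq\varprojlim_{L\in\mathcal S/Y}\mathrm{Hom}(\nu L,u\backslash C)\simeq\varprojlim_{L\in\mathcal S/Y}\mathrm{Hom}_A(A\star\nu L,C)\simeq\mathrm{Hom}_A(A\star Y,C),$$
natural in $Y$. This gives the right adjoint. The last assertion follows by composing the left adjoint with the forgetful functor. ∎

**Lemma 5.3.** *Let $\Phi,\Psi\colon(\infty\text{-Cat})^r\to\infty\text{-Cat}$ be functors preserving connected colimits in each variable. Every natural transformation between their restrictions to $\mathcal S^r$ along $\nu$ extends uniquely to a natural transformation $\Phi\to\Psi$. The extension of an isomorphism is an isomorphism.*

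*Proof.* By 3.3, $\Phi(A_1,\dots,A_r)$ is the colimit of the $\Phi(\nu K_1,\dots,\nu K_r)$ over $\mathcal S/A_1\times\dots\times\mathcal S/A_r$, naturally in the $A_i$. The same holds for $\Psi$. An extension must be the map induced on these colimits, and that map is an extension. ∎

**Theorem 5.4** (Ara–Maltsiniotis). *There is a monoidal structure on $\infty\text{-Cat}$, with product $\star$, such that:*

(a) *the functor $\nu\colon\mathrm{St}_f\to\infty\text{-Cat}$ extends to a monoidal functor, where $\mathrm{St}_f$ carries the join of complexes;*

(b) *the product $\star$ preserves small connected colimits in each variable.*

*This structure is unique up to a unique monoidal isomorphism, and it is locally biclosed.*

*Proof.* Take the product of 5.1. Proposition 5.2 gives (b) and the right adjoints required for local biclosedness. It remains to supply the associativity constraint, to prove (a), and to prove uniqueness.

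*The monoidal structure.* By (b), all iterated joins preserve connected colimits in each variable, so Lemma 5.3 applies to them. Transport the associativity constraint of $\mathcal S$ along $\mu$, and extend it by the lemma to a natural isomorphism
$$(A\star B)\star C\simeq A\star(B\star C).$$
On objects coming from $\mathcal S$, the unit constraints of 5.1 are likewise those of $\mathcal S$ transported along $\mu$. The pentagon and the triangle therefore commute on such objects, and hence everywhere by the uniqueness in the lemma. By construction, $\mu$ makes the restriction of $\nu$ to $\mathcal S$ monoidal.

*Infinite complexes.* Let $K$ and $L$ be in $\mathrm{St}_f$. Any finite set of basis elements lies in a finite subcomplex, obtained by repeatedly adding the supports of differentials. So $K$ and $L$ are the directed unions of their finite subcomplexes $K'$ and $L'$, and $K\star L$ is the directed union of the $K'\star L'$. A table involves only finitely many basis elements, so $\nu$ sends these unions to directed colimits.

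By (b), the $\mu_{K',L'}$ thus induce an isomorphism $\mu_{K,L}\colon\nu K\star\nu L\to\nu(K\star L)$. It is natural, because a morphism sends each finite subcomplex into a finite subcomplex. The coherence diagrams for a monoidal functor commute, because their sources are the colimits of the corresponding objects for finite subcomplexes. This proves (a).

*Uniqueness.* Let $\star'$ be a second structure satisfying (a) and (b), and let $\mu'$ be the constraint making $\nu$ monoidal for it. Its unit is isomorphic to $\nu0$, so it is $\varnothing$, and there is only one way to identify the two units. By Lemma 5.3, the isomorphisms $\mu'^{-1}\mu$ on $\mathcal S\times\mathcal S$ extend to a natural isomorphism
$$\theta\colon A\star B\to A\star'B .$$
Since $\nu$ is monoidal for both structures, $\theta$ is compatible with the associativity and unit constraints on objects coming from $\mathcal S$. By the lemma, it is compatible with them everywhere. So $\theta$ makes the identity functor a monoidal isomorphism between the two structures.

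Let $\theta'$ be any natural isomorphism from $\star$ to $\star'$. Through $\mu$ and Theorem 1.5(a), $\theta^{-1}\theta'$ restricts to a natural automorphism of the join on $\mathcal S\times\mathcal S$. This is the identity by Lemma 4.5, so $\theta'=\theta$ by Lemma 5.3. ∎

**Remark 5.5.** The same proof constructs the biclosed Gray tensor product [AM, Théorème A.15]. In Section 4, use the ordinary tensor product of complexes, with unit $D_0$: omit degree $-1$, and replace $p+1$ by $p$ in the degrees and signs. The lexicographic order is then reversed on the second factor when $|a|$ is odd, and unitality follows from $\langle a\otimes b\rangle_0^\alpha=\langle a\rangle_0^\alpha\otimes\langle b\rangle_0^\alpha$. In Proposition 5.2, use the presheaf $L\mapsto\mathrm{Hom}(A\otimes\nu L,C)$. It is a model without passing under $A$, because $K\otimes0=0$.
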